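\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\Qbr}{\breve{\mathbb{Q}}_p}
\newcommand{\Af}{\mathbb{A}_f}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\an}{\mathrm{an}}

\title{Orbits of quasi-compact rigid spaces under $p$-adic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $F\neq\mathbb{C}_p$ be a closed subfield of $\mathbb{C}_p$, and let an algebraic group $G$ over $F$ act on a variety $X$ over $\mathbb{C}_p$. We prove that the $G(F)$-orbit of the image of a quasi-compact rigid space of dimension less than $\dim X$ is nowhere dense in $X(\mathbb{C}_p)$. For algebraic actions this settles the quasi-compact case of the local nowhere density problem raised by Y.~Fu, who solved it for the proper actions on products of Drinfeld spaces. The result covers all $p$-adic period domains and all Rapoport--Zink spaces. We derive it from a uniform statement about the fibres of a subanalytic set over $F$-rational points. Finally, we prove the nowhere density conjecture for Hecke orbits on every Shimura variety of Hodge type whose group at $p$ acts on the flag variety through a compact quotient, whether or not there is a $p$-adic uniformization.
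\end{abstract}

\maketitle
\tableofcontents

\section{The setup}

\subsection{Notation}

We write $C$ for $\mathbb{C}_p$, $\cO$ for its ring of integers, $\fm$ for the maximal ideal and $k$ for the residue field. We put $W=W(k)\subset\cO$ and $\Qbr=W[1/p]$. A variety is a reduced separated scheme of finite type over a field. Sets of $C$-points always carry the $p$-adic topology.

A \emph{polydisc} is a subset $B=x+\lambda\cO^n$ of $C^n$ with $\lambda\neq0$. We also regard it as an affinoid space. We identify it with $\cO^n$ through $u\mapsto x+\lambda u$, so that its analytic functions form the Tate algebra $C\langle u\rangle$. The Gauss norm of a power series is denoted $\|\cdot\|$.

\begin{definition}
A subfield $F\subset C$ is \emph{small} if it is closed and $F\neq C$.
\end{definition}

Examples are the finite extensions of $\Qp$, the field $\Qbr$ and the completion of $\Qp^{\rm ab}$. A small field contains $\Qp$, so it is not real closed. By the Artin--Schreier theorem, $C$ has infinite degree over it. Hence a finite extension of a small field is again small.

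\subsection{Setting}\label{sec:setting}

Let $V$ be a subvariety of positive codimension in a Shimura variety of Hodge type over $C$. A folklore conjecture, recorded in \cite[\S1]{Fu2}, says that the union of the Hecke translates of $V$ is nowhere dense. The first results of this kind are those of Maulik and Poonen \cite{MP} on jumping loci.

The local version of the problem is studied by Fu in \cite{Fu1}, at the suggestion of A.~Shankar. A $p$-adic group $J$ acts on an analytic space $X$, and $f\colon Y\to X$ is an analytic map with $\dim Y<\dim X$. Is $J\cdot f(Y(C))$ nowhere dense in $X(C)$?

Fu proves that it is when $Y$ is a quasi-compact rigid space and $X$ is a product of Drinfeld spaces, with its product of projective linear groups \cite[Thm.~1.1]{Fu1}. That action is proper, which reduces the question to a compact subset of $J$. She also shows that the answer can be negative if $Y$ is not quasi-compact, or is quasi-compact but perfectoid \cite[Thms.~1.2--1.4]{Fu1}. This leaves the case of a quasi-compact rigid source and an action that is not proper, for instance that of $\mathrm{PGL}_3(\Qp)$ on $\mathbb{P}^2$. For general period domains the statement appears as an unproved hypothesis in \cite[\S3.1]{Fu2}.

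We settle this case for all algebraic actions in Theorem \ref{thm:orbits}. Theorems \ref{thm:isogeny} and \ref{thm:hecke} are global applications of the method. We do not prove the global conjecture for every Shimura variety of Hodge type; see Remark \ref{rmk:left}.

\section{Subanalytic sets}

We use the separated power series of Lipshitz and Robinson \cite{Li,LR}. For subfields of $C$ they have the following description.

\begin{definition}\label{def:S}
Let $E\subset C$ be a closed subfield, and let $\xi=(\xi_1,\dots,\xi_s)$ and $\rho=(\rho_1,\dots,\rho_t)$ be variables. We denote by $S_{s,t}(E)$ the set of series $\sum a_{\mu\nu}\xi^\mu\rho^\nu$ with coefficients in $E$ such that
\begin{itemize}
\item[i.] for each $\nu$ we have $a_{\mu\nu}\to0$ as $|\mu|\to\infty$;
\item[ii.] the set of all coefficients is relatively compact in $E$.
\end{itemize}
\end{definition}

Such a series $\theta$ converges on $\cO^s\times\fm^t$, where it is bounded by $\|\theta\|$. It takes values in $E$ on $\cO_E^s\times\fm_E^t$. The ring $S_{s,0}(E)$ is the Tate algebra. We write $S(E)$ when the number of variables is irrelevant.

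\begin{lemma}\label{lemma:S}
(1) $S_{s,t}(E)$ is a noetherian Banach $E$-algebra for the Gauss norm. In particular its ideals are closed.

(2) The union of the rings $S_{s,t}(E')$, for $E'$ finite over $E$, is dense in $S_{s,t}(C)$.

(3) If $\theta\in S_{s,t}(C)$, its divided derivatives $\theta^{[\alpha]}=\partial^\alpha\theta/\alpha!$ lie in $S_{s,t}(C)$ and have norm at most $\|\theta\|$. For $w\in\cO^s\times\fm^t$ and $h\in(p\cO)^{s+t}$ we have $\theta(w+h)=\sum_\alpha\theta^{[\alpha]}(w)h^\alpha$.
\end{lemma}

\begin{proof}
(1) The ring of separated power series over $E$ with base ring $\mathbb{Z}_p$ is defined in \cite[\S2.1]{LR} as the union of the rings $R\langle\xi\rangle[\![\rho]\!][1/p]$. Here $R$ runs through the closed subrings of $\cO_E$ obtained by adjoining a null sequence to $\mathbb{Z}_p$, inverting the elements of absolute value $1$, and completing.

Every finite subset of $\cO/p^M$ generates a finite ring, because $\overline{\Q}_p$ is dense in $C$. So each such $R$ is compact. Conversely, a relatively compact subset of $\cO_E$ lies in the closed $\mathbb{Z}_p$-span of a null sequence. Thus the ring of loc.~cit.\ is our $S_{s,t}(E)$, and it is noetherian by \cite[\S3.2]{LR}. Conditions i and ii pass to uniform limits, so the ring is complete. Ideals in a noetherian Banach algebra are closed \cite[\S3.7.2]{BGR}.

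(2) The coefficients of a given series lie in finitely many classes modulo $p^M\cO$. Choose a representative in $\overline{\Q}_p$ for each class, taking $0$ for the zero class, and replace each coefficient by its representative.

(3) The coefficients of $\theta^{[\alpha]}$ are integer multiples of coefficients of $\theta$. The formula follows by expanding $\theta(w+h)$ and rearranging.
\end{proof}

Extend each element of $S_{s,t}(C)$ by zero to a function on $C^{s+t}$, and put $0^{-1}=0$. A \emph{term} is a function $C^N\to C$ built from the coordinates and the constants by finitely many sums, products, inversions and substitutions into elements of the rings $S_{s,t}(C)$. A subset of $C^N$ is \emph{subanalytic} if it is a finite Boolean combination of sets $\{|\tau|\le|\tau'|\}$, where $\tau$ and $\tau'$ are terms. Zariski constructible sets are subanalytic, and so are the graphs of analytic functions on polydiscs.

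The next statement is Lipshitz's quantifier elimination theorem \cite{Li}. For the form used here see \cite{LR} or \cite[\S4.4 and Thm.~4.5.15]{CL}.

\begin{proposition}\label{prop:QE}
The image of a subanalytic set under a coordinate projection is subanalytic.
\end{proposition}

We also need a standard fact about a single analytic image. The same reduction argument is used in \cite[\S3]{Fu1}.

\begin{lemma}\label{lemma:dim}
Let $B$ be a polydisc and $Y$ an affinoid space with $\dim Y<\dim B$. Let $h\colon B\to X$ and $f\colon Y\to X$ be morphisms to a separated rigid space over $C$, and assume that $h$ has finite fibres. Then $h^{-1}(f(Y(C)))$ is nowhere dense in $B$.
\end{lemma}

\begin{proof}
Since $B$ may be replaced by any polydisc inside it, it is enough to find a residue class of $B$ that misses this set. The set is the image of the affinoid $T=B\times_XY$. The map $T\to Y$ has finite fibres, so $\dim T<\dim B$. Assume that $T$ is not empty. By Noether normalization and \cite[\S6.3.4]{BGR}, the reduction of its algebra is integral over a polynomial ring over $k$ in $\dim T$ variables. The images of the coordinates of $B$ therefore satisfy a nonzero polynomial over $k$. A residue class at which this polynomial does not vanish misses the image of $T$.
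\end{proof}

\section{Badly approximable points}

We need points at which polynomials of bounded degree over a small field almost attain their Gauss norm. They exist because Frobenius contracts residue discs, as in Dwork's trick.

\begin{proposition}\label{prop:point}
Let $E$ be a small field, let $D\ge1$ be an integer and let $0<c<1$. There is a point $x\in\cO^n$ with coordinates in $\overline{\Q}_p$ such that
$$|P(x)|\ge c\,\|P\|$$
for every $P\in E[u_1,\dots,u_n]$ of degree at most $D$.
\end{proposition}

\begin{proof}
Suppose first that $n=1$. Let $A$ be the set of $\alpha\in\cO$ with $[E(\alpha):E]\le D$. It is stable under $\alpha\mapsto\alpha^p$.

The compositum $E\cdot\overline{\Q}_p$ is dense in $C$, so it is not small, and hence not finite over $E$. By the primitive element theorem there is $w\in\cO\cap\overline{\Q}_p$ of degree greater than $D$ over $E$. By Krasner's lemma there is $\delta>0$ such that $|w-\alpha|\ge\delta$ for all $\alpha\in A$.

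Fix $r<1$ with $r\ge|p|$ and $r^D\ge c$. If $\alpha,\beta\in\cO$ satisfy $|\alpha-\beta|\le r^j$ with $j\ge1$, then
$$|\alpha^p-\beta^p|\le\max(|p|r^j,r^{pj})\le r^{j+1}.$$
Choose $j$ with $r^{j+1}<\delta$, and choose $x$ with $x^{p^j}=w$. If $|x-\alpha|\le r$ for some $\alpha\in A$, then $|w-\alpha^{p^j}|<\delta$, which is impossible. So $|x-\alpha|>r$ for all $\alpha\in A$.

Write a nonzero $P$ as $a\prod_i(u-\alpha_i)$, so that $\|P\|=|a|\prod_i\max(1,|\alpha_i|)$. If $|\alpha_i|>1$, then $|x-\alpha_i|=|\alpha_i|$. Otherwise $\alpha_i\in A$ and $|x-\alpha_i|>r$. Hence $|P(x)|\ge r^D\|P\|\ge c\|P\|$.

For general $n$, choose $x_i$ by applying the case $n=1$ to the small field $E(x_1,\dots,x_{i-1})$ and the constant $c^{1/n}$. Substitute $x_1,\dots,x_n$ one after the other. Each substitution multiplies the Gauss norm by at least $c^{1/n}$.
\end{proof}

\section{Fibres over a small field}

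In this section $F$ is a fixed small field. For $Z\subset C^m\times C^n$ and $a\in C^m$ we write $Z_a\subset C^n$ for the fibre over $a$. Our goal is the following statement.

\begin{theorem}\label{thm:fibres}
Let $Z\subset C^m\times C^n$ be subanalytic. Every polydisc in $C^n$ contains a polydisc $B$ such that, for every $a\in F^m$, either $B\subset Z_a$ or $B\cap Z_a=\emptyset$.

In particular, the union of those fibres $Z_a$ with $a\in F^m$ that have empty interior is nowhere dense.
\end{theorem}

The set $Z$ need not be defined over $F$, the parameter $a$ is not bounded, and the valuation of $F$ need not be discrete. For the zero sets of the members of a finite dimensional $\Qp$-space of power series, the last assertion is due to Maulik and Poonen \cite{MP}.

\subsection{Admissible families}

We write $S_{s,t}(C)\langle u\rangle$ for the Banach algebra of series $\Theta=\sum_\gamma\theta_\gamma u^\gamma$ with $\theta_\gamma\in S_{s,t}(C)$ and $\|\theta_\gamma\|\to0$. We call the variables of $S_{s,t}$ the \emph{parameters}. A point $\sigma\in\cO^s\times\fm^t$ gives a function $\Theta(\sigma,u)\in C\langle u\rangle$ of norm at most $\|\Theta\|$.

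\begin{definition}\label{def:adm}
A family $(\varphi_a)_{a\in I}$ of functions on a polydisc $B$ is \emph{admissible} if it can be written as
$$\varphi_a(u)=c_a\,\Theta(\sigma_a,u),\qquad c_a\in E,\quad\sigma_a\in\cO_E^s\times\fm_E^t,$$
where $E$ is a finite extension of $F$ and $\Theta\in S_{s,t}(C)\langle u\rangle$, both independent of $a$.
\end{definition}

Nothing is required of the way in which $c_a$ and $\sigma_a$ depend on $a$. Admissibility is preserved by restriction to a smaller polydisc. Finitely many admissible families can be presented with the same $E$ and the same $\sigma_a$, by taking a compositum and concatenating the parameters. In particular, products of admissible families are admissible.

Sums are admissible too. Given $c_a\Theta$ and $c_a'\Theta'$, let $d_a$ be whichever of $c_a$ and $c'_a$ has the larger absolute value. Write $c_a=d_a\eta_a$ and $c'_a=d_a\eta'_a$ with $\eta_a,\eta_a'\in\cO_E$. The sum is then presented by the series $\eta\Theta+\eta'\Theta'$, which has two more parameters.

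\subsection{A normal form}

\begin{proposition}\label{prop:normal}
Let $(\varphi_a)$ be an admissible family on $B$. There is a polydisc inside $B$ on which
\begin{equation}\label{eq:normal}
\varphi_a(u)=c_a\bigl(1+p\,\Theta(\sigma_a,u)\bigr),\qquad\|\Theta\|\le1,
\end{equation}
for new data $E$, $\Theta$, $c_a$, $\sigma_a$ as in Definition \ref{def:adm}. In particular $|\varphi_a|=|c_a|$ is constant on this polydisc for every $a$.
\end{proposition}

\begin{proof}
An index with $\varphi_a=0$ can be put in the form \eqref{eq:normal} by taking $c_a=0$ and $\sigma_a=0$. We discard these indices. After dividing by the scalars in Definition \ref{def:adm}, we may then assume that $\varphi_a=\Theta(\sigma_a,u)\neq0$, with $\Theta=\sum_\gamma\theta_\gamma u^\gamma$.

\smallskip
\emph{Step 1: bounding the norms from below.} We extract finitely many coefficients by noetherianity, a device that goes back to Denef and van den Dries \cite{DvdD}. We apply it to coordinates with respect to a basis of $C$ over $E$, so that the new parameters lie in $E$.

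The field $C$ is an infinite dimensional Banach space of countable type over $E$. It is therefore topologically isomorphic to the space of null sequences in $E$ \cite[Prop.~10.4]{Sch}. Thus there are a bounded sequence $e_i\in C$, $E$-linear forms $\ell_i\colon C\to E$ and a constant $\kappa>0$ such that
$$z=\sum_i\ell_i(z)e_i,\qquad \ell_i(z)\to0,\qquad\kappa\,|\ell_i(z)|\le|z|$$
for all $z\in C$. The $\ell_i$ are equicontinuous, so they tend to zero uniformly on compact sets.

Apply $\ell_i$ to the coefficients of $\theta_\gamma$ to obtain $\theta_{i,\gamma}\in S(E)$. By condition ii of Definition \ref{def:S}, these elements tend to zero as $(i,\gamma)\to\infty$, and
$$\Theta=\sum_{i,\gamma}\theta_{i,\gamma}\,e_iu^\gamma .$$
By Lemma \ref{lemma:S}(1), the ideal of $S(E)$ generated by the $\theta_{i,\gamma}$ is closed, and is generated by the $\theta_j$ for $j$ in a finite set $\Sigma$ of pairs $(i,\gamma)$. By the open mapping theorem we can write $\theta_{i,\gamma}=\sum_{j\in\Sigma}b_{i,\gamma,j}\theta_j$ with $b_{i,\gamma,j}\in S(E)$ tending to zero. Hence
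$$\Theta=\sum_{j\in\Sigma}\theta_j\Theta_j,\qquad\Theta_j=\sum_{i,\gamma}b_{i,\gamma,j}\,e_iu^\gamma\in S(C)\langle u\rangle .$$

For each $a$, the numbers $\theta_j(\sigma_a)$ with $j\in\Sigma$ lie in $E$ and are not all zero. Let $d_a$ be one of largest absolute value, and put $\eta_{a,j}=\theta_j(\sigma_a)/d_a\in\cO_E$. Introduce new parameters $\eta_j$, and set $\Psi=\sum_j\eta_j\Theta_j$ and $\omega_a=(\eta_a,\sigma_a)$. Then
$$\psi_a:=\varphi_a/d_a=\Psi(\omega_a,u).$$

Let $j=(i,\gamma)\in\Sigma$ be an index with $\eta_{a,j}=1$. The form $\ell_i$ is continuous and $E$-linear, and $\sigma_a$ has coordinates in $E$. So $\ell_i(\theta_\gamma(\sigma_a))=\theta_{i,\gamma}(\sigma_a)=d_a$. In other words, $\ell_i$ sends the coefficient of $u^\gamma$ in $\psi_a$ to $1$. We conclude that
\begin{equation}\label{eq:lower}
\|\psi_a\|\ge\kappa\qquad\text{for all }a.
\end{equation}

\smallskip
\emph{Step 2: choosing the polydisc.} Fix an integer $M$ with $|p^M|\le\kappa/2$. By Lemma \ref{lemma:S}(2) there are a finite extension $E'$ of $E$ and a polynomial $\Psi'\in S(E')[u]$ with $\|\Psi-\Psi'\|\le|p^{M+1}|$. The polynomials $P_a=\Psi'(\omega_a,u)$ have coefficients in $E'$ and bounded degree. By \eqref{eq:lower} they satisfy $\|P_a\|\ge\kappa$.

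Apply Proposition \ref{prop:point} to $E'$ with $c=1/2$. We obtain a point $x\in\cO^n$ with coordinates in $\overline{\Q}_p$ such that
$$\beta_a:=P_a(x)\in E'(x),\qquad|\beta_a|\ge\kappa/2\ge|p^M|\qquad\text{for all }a.$$
For $N$ large, the series
$$\Delta=p^{-M-1}\bigl(\Psi(\omega,x+p^Nu)-\Psi'(\omega,x)\bigr)$$
has norm at most $1$. On the polydisc $x+p^N\cO^n$ we have
$$\varphi_a(x+p^Nu)=d_a\beta_a\bigl(1+p\,\zeta_a\,\Delta(\omega_a,u)\bigr),\qquad\zeta_a=p^M/\beta_a\in\cO_{E'(x)}.$$
This is \eqref{eq:normal} for the field $E'(x)$ and the series $\zeta\Delta$, in which $\zeta$ is one more parameter.
\end{proof}

The form \eqref{eq:normal} persists on smaller polydiscs. We can therefore achieve it for finitely many admissible families at once.

\subsection{End of the proof}

\begin{lemma}\label{lemma:terms}
Let $\tau$ be a term on $C^m\times C^n$. Every polydisc in $C^n$ contains a polydisc on which the family $(\tau(a,\cdot))_{a\in F^m}$ is admissible.
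\end{lemma}

\begin{proof}
We argue by induction on the construction of $\tau$. Constants and the coordinates of $C^n$ give families that do not depend on $a$. The $i$-th coordinate of $C^m$ is presented by $c_a=a_i$ and $\Theta=1$. Sums and products were treated after Definition \ref{def:adm}.

Suppose that $\tau=\tau_1^{-1}$. By induction and Proposition \ref{prop:normal} we may shrink the polydisc until $\tau_1$ has the form \eqref{eq:normal}. The series $1+p\Theta$ is a unit of $S(C)\langle u\rangle$. So $\tau$ is presented by the scalars $c_a^{-1}$ and the series $(1+p\Theta)^{-1}$. With our convention on $0^{-1}$, this also holds when $c_a=0$.

Suppose that $\tau=\theta(\tau_1,\dots,\tau_{s+t})$ with $\theta\in S_{s,t}(C)$. We may shrink the polydisc until
$$\tau_i(a,u)=c_{a,i}\bigl(1+p\,\Theta_i(\sigma_a,u)\bigr),\qquad\|\Theta_i\|\le1,$$
for all $i$, over a common field $E$. Put $w_a=(c_{a,1},\dots,c_{a,s+t})$. We have $|\tau_i(a,u)|=|c_{a,i}|$ on the whole polydisc. Hence if $w_a\notin\cO^s\times\fm^t$, the function $\tau(a,\cdot)$ vanishes identically there. Otherwise Lemma \ref{lemma:S}(3) gives $\tau(a,u)=\Xi(w_a,\sigma_a,u)$, where
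$$\Xi(w,\sigma,u)=\sum_\alpha p^{|\alpha|}\,\theta^{[\alpha]}(w)\,w^\alpha\prod_i\Theta_i(\sigma,u)^{\alpha_i}.$$
This sum converges in $S(C)\langle u\rangle$, with $w$ and $\sigma$ as parameters. So the family is admissible. We take the scalar and the parameters to be $0$ in the first case, and the scalar to be $1$ in the second.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fibres}]
The set $Z$ is defined by inequalities between the absolute values of finitely many terms $\tau_i$. By Lemma \ref{lemma:terms} and Proposition \ref{prop:normal}, a given polydisc contains a polydisc $B$ on which $|\tau_i(a,\cdot)|$ is constant for every $i$ and every $a\in F^m$. So each $Z_a$ contains $B$ or misses it. The fibres with empty interior all miss $B$, which gives the last assertion.
\end{proof}

\section{Orbits of algebraic groups}

\begin{theorem}\label{thm:orbits}
Let $F$ be a small field and $G$ an algebraic group over $F$. Let $X$ be a variety over $C$ of pure dimension $d$, with an algebraic action of $G_C$. Let $Y$ be a quasi-compact rigid space over $C$ with $\dim Y<d$, and let $f\colon Y\to X^\an$ be a morphism. Then $G(F)\cdot f(Y(C))$ is nowhere dense in $X(C)$.
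\end{theorem}

\begin{proof}
A finite union of nowhere dense sets is nowhere dense. So we may assume that $Y$ is a closed subspace of a polydisc and that $f$ maps it into an affine open subset of $X$. For the same reason, it is enough to treat the translates by $G_0(F)$, where $G_0$ is an affine open subset of $G$. We embed $G_0$ as a closed subscheme of $\mathbb{A}^m_F$.

A nonempty open subset of $X(C)$ contains a smooth point of $X$. It therefore contains the image of an open immersion $h\colon B\to X^\an$, where $B$ is a polydisc of dimension $d$. We may take $h(B)$ inside an affine open subset of $X$. Consider
$$Z=\{(g,u)\in G_0(C)\times B:\ h(u)=g\cdot f(y)\text{ for some }y\in Y(C)\}.$$
In affine charts the graph of the action is Zariski constructible, and the maps $f$ and $h$ are given by elements of Tate algebras. By Proposition \ref{prop:QE}, the set $Z$ is subanalytic.

The fibre $Z_g$ is $h^{-1}(g f(Y(C)))$, which has empty interior by Lemma \ref{lemma:dim}. By Theorem \ref{thm:fibres}, some polydisc $B'\subset B$ misses $Z_g$ for all $g\in G_0(F)$. Then $h(B')$ is a nonempty open set that misses $G_0(F)\cdot f(Y(C))$.
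\end{proof}

\begin{cor}\label{cor:period}
Let $F$, $G$ and $X$ be as in Theorem \ref{thm:orbits}. Let a subgroup $J\subset G(F)$ act on a rigid space $M$ over $C$, and let $\pi\colon M\to X^\an$ be a $J$-equivariant \'etale morphism. If $Y$ is quasi-compact with $\dim Y<\dim X$, then $J\cdot f(Y(C))$ is nowhere dense in $M(C)$ for every morphism $f\colon Y\to M$.
\end{cor}

\begin{proof}
This set lies in the inverse image under $\pi$ of $G(F)\cdot\pi f(Y(C))$. On $C$-points $\pi$ is continuous and open, so the inverse image of a nowhere dense set is nowhere dense.
\end{proof}

Take $F=\Qbr$, let $X$ be a flag variety and let $J=J_b(\Qp)\subset G(\Qbr)$ be the automorphism group of an isocrystal with $G$-structure. Corollary \ref{cor:period} then applies to every period domain and to the generic fibre of every Rapoport--Zink space, at any finite level \cite[Ch.~1 and 5]{RZ}. The element $b$ need not be basic. In particular, the local hypothesis of \cite[\S3.1]{Fu2} holds for all these spaces, and can be removed from the criterion proved there.

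\begin{remark}
The assumptions of Theorem \ref{thm:orbits} cannot be dropped. For $F=C$ it fails for every transitive action with $d>0$. The examples of Fu recalled in \S\ref{sec:setting} show that $Y$ cannot be an arbitrary rigid space or a quasi-compact perfectoid space. Unlike in the Drinfeld case, the orbit need not be closed \cite[\S2]{Fu1}.
\end{remark}

\begin{remark}
The proof does allow some sources that are not quasi-compact. Let $t<d$, and let $f\colon\fm^t\to\mathbb{P}^d(C)$ be given by bounded power series over a finite extension of $\Qp$ with no common zero. These series lie in $S_{0,t}(C)$, so the set $Z$ is again subanalytic. Its fibres have empty interior by Lemma \ref{lemma:dim} and Baire's theorem. Hence the $\mathrm{PGL}_{d+1}(F)$-orbit of $f(\fm^t)$ is nowhere dense. The disc with dense orbit in \cite[Thm.~1.3]{Fu1} is given by unbounded series over $\Qp$, and we see that unboundedness is necessary.
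\end{remark}

\section{Isogeny classes}

Fix $g\ge1$ and an integer $N\ge3$ prime to $p$. Let $\cA$ be the moduli scheme over $W$ of principally polarized abelian schemes of dimension $g$ with level $N$ structure. We write $A_y$ for the abelian scheme attached to a point $y$. The locus of good reduction $\cA(\cO)$ is open and closed in $\cA(C)$, and is stable under isogeny.

\begin{definition}
Let $\varpi\in\fm$ be a divisor of $p$, so that $\cO/\varpi$ is a $k$-algebra. We denote by $\cA[\varpi]$ the set of $y\in\cA(\cO)$ whose image in $\cA(\cO/\varpi)$ comes from $\cA(k)$.
\end{definition}

Thus $\cA[\varpi]$ consists of one closed ball of radius $|\varpi|$ in each of the infinitely many residue discs. It is open and closed in $\cA(C)$. As $\varpi$ varies, these sets cover $\cA(\cO)$.

\begin{theorem}\label{thm:isogeny}
Let $S$ be a smooth variety over $C$ of pure dimension $d$, and let $\nu\colon S\to\cA_C$ be a quasi-finite morphism. Let $V\subset\cA_C$ be a closed subvariety of dimension less than $d$. For every $\varpi$, the set
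$$\{s\in S(C):\ A_{\nu(s)}\text{ is isogenous to }A_y\text{ for some }y\in V(C)\cap\cA[\varpi]\}$$
is nowhere dense in $S(C)$.
\end{theorem}

The isogenies may have any degree and need not respect the polarizations. There is no condition on Newton polygons.

\subsection{Crystalline periods}

Cover $\cA$ by finitely many affine open sets $U=\mathrm{Spec}\,R$. We choose them so that each has \'etale coordinates $t=(t_i)$, and a basis of the first relative de Rham cohomology whose first $g$ vectors span the Hodge filtration.

Let $\nabla$ be the Gauss--Manin connection. Let $M_\gamma$ be the matrix over $R$ whose columns are obtained by applying $\nabla(\partial/\partial t)^\gamma$ to the basis. For $z\in U(W)$ and $y\in U(\cO)$ with the same image in $U(k)$, put
$$\varepsilon(z,y)=\sum_\gamma\frac{M_\gamma(z)}{\gamma!}\,\bigl(t(y)-t(z)\bigr)^\gamma .$$
This is the matrix of parallel transport from $y$ to $z$. Let $\pi_z(y)$ be the span of its first $g$ columns. It is a point of the Grassmannian $\mathrm{Gr}$ of $g$-planes in $C^{2g}$.

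\begin{proposition}\label{prop:periods}
(1) For every $r<1$ we have $\|M_\gamma/\gamma!\|\,r^{|\gamma|}\to0$, for the $p$-adic norm on $R[1/p]$.

(2) For fixed $z$, the map $\pi_z$ from the residue disc of $z$ to $\mathrm{Gr}^\an$ is analytic and unramified.

(3) Let $(z,y)$ and $(z',y')$ be two pairs as above, possibly in different charts. If the generic fibres of $A_y$ and $A_{y'}$ are isogenous, then $\pi_{z'}(y')=j\cdot\pi_z(y)$ for some $j\in\mathrm{GL}_{2g}(\Qbr)$.
\end{proposition}

\begin{proof}
These facts are known. Part (1) says that the Gauss--Manin connection is convergent. This follows from its Frobenius structure by Dwork's trick; see \cite{Og} and \cite[\S2.4]{Ber}. Part (2) follows from (1) and the Kodaira--Spencer isomorphism; compare \cite[Prop.~5.17]{RZ}.

For (3), extend the isogeny to the abelian schemes over $\cO$. Let $j$ be the matrix of the map that its special fibre induces on the first crystalline cohomology, which we identify with the de Rham cohomology at $z$ and $z'$. Suppose first that $y$, $y'$ and the isogeny are defined over a finite extension of $\Qbr$. Then $\varepsilon$ is the comparison isomorphism of Berthelot and Ogus \cite{BO,Og}, and its functoriality gives the claim.

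In general, the triple formed by $y$, $y'$ and the isogeny is an $\cO$-point of the scheme of homomorphisms over $\cA\times\cA$. This scheme is locally of finite type over $W$. So the triple is a limit of triples defined over finite extensions of $\Qbr$ and having the same special fibre. The matrix $j$ is the same for all of them, and the identity passes to the limit.
\end{proof}

\subsection{Proof of Theorem \ref{thm:isogeny}}

Let $\Omega\subset S(C)$ be nonempty and open. We must find a nonempty open subset of $\Omega$ that misses the set in the statement. If $\Omega$ contains points of bad reduction, those points form such a subset.

Otherwise choose a polydisc $B\subset\Omega$ of dimension $d$ such that $\nu(B)$ lies in the residue disc of a point $z_0\in\cA(W)$. Put
$$h=\pi_{z_0}\circ\nu\colon B\longrightarrow\mathrm{Gr}^\an .$$
By Proposition \ref{prop:periods}(2), the map $h$ has finite fibres.

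Fix one of the charts $U$, and embed it as a closed subscheme of an affine space over $W$. For $z\in U(\cO)$, let $Y_z$ be the affinoid of points $y\in V(C)\cap U(\cO)$ with $y\equiv z\pmod\varpi$. By Proposition \ref{prop:periods}(1), the entries of $\varepsilon(z,y)$ are given by fixed elements of a Tate algebra, evaluated at the coordinates of $z$ and at $(t(y)-t(z))/\varpi$. In particular $\pi_z(y)$ makes sense for all $z\in U(\cO)$ and $y\in Y_z$. By Proposition \ref{prop:QE}, the set
$$Z=\{(j,z,u)\in\mathrm{GL}_{2g}(C)\times U(\cO)\times B:\ h(u)=j\cdot\pi_z(y)\text{ for some }y\in Y_z\}$$
is subanalytic. Its fibre over $(j,z)$ is $h^{-1}(j\pi_z(Y_z))$, which has empty interior by Lemma \ref{lemma:dim}.

Apply Theorem \ref{thm:fibres} with $F=\Qbr$ to each of the finitely many charts in turn. We obtain a polydisc $B'\subset B$ that misses the fibres over all points of $\mathrm{GL}_{2g}(\Qbr)\times U(W)$, for every $U$.

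Suppose that $u\in B$ and that $A_{\nu(u)}$ is isogenous to $A_y$, with $y\in V(C)\cap\cA[\varpi]$. Choose a chart $U$ that contains the reduction of $y$, and lift this reduction to $z\in U(W)$. Since $\varpi$ divides $p$ and $y\in\cA[\varpi]$, we have $y\in Y_z$. By Proposition \ref{prop:periods}(3), the point $u$ lies in the fibre over $(j,z)$ for some $j\in\mathrm{GL}_{2g}(\Qbr)$. Hence $u\notin B'$. \qed

\section{Hecke orbits}

Let $(\mathbf{G},\mathbf{X})$ be a Shimura datum of Hodge type, and fix embeddings of $\overline{\Q}$ into $\mathbb{C}$ and into $C$. For a neat level $K$ we write $\Sh_K$ for the Shimura variety over $C$. We write $\pr$ for the projection to $\Sh_K$ from the limit over all levels, on which $\mathbf{G}(\Af)$ acts. The \emph{Hecke orbit} of a closed subvariety $V\subset\Sh_K$ is the set $\pr\bigl(\pr^{-1}(V(C))\cdot\mathbf{G}(\Af)\bigr)$.

Decompose
$$\mathbf{G}^{\rm ad}\otimes\Qp=G_1\times G_2,$$
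where $G_2$ is the product of the $\Qp$-simple factors in which the Hodge cocharacter $\mu$ is trivial. The group $\mathbf{G}(\Qp)$ acts on the flag variety of $\mu$ through $G_1(\Qp)$. The latter is compact exactly when $G_1$ is anisotropic.

\begin{theorem}\label{thm:hecke}
Assume that $G_1$ is anisotropic over $\Qp$. For every neat level $K$ and every closed subvariety $V\subset\Sh_K$ with $\dim V<\dim\Sh_K$, the Hecke orbit of $V$ is nowhere dense in $\Sh_K(C)$.
\end{theorem}

\begin{remark}
In \cite{Fu2} Fu proves the conjecture for unitary Shimura varieties that are uniformized by products of Drinfeld spaces. There the signatures are $(n-1,1)$ or definite, and the division algebra has invariant $1/n$ at the uniformizing places. Her varieties of Hodge type \cite[Cor.~1.2]{Fu2} satisfy our assumption.

Theorem \ref{thm:hecke} also allows any signature $(a,n-a)$, and any invariant of order $n$ at the split places above $p$ that contribute to $G_1$. It applies as well to the PEL Shimura variety of a totally indefinite quaternion algebra over a totally real field, when the algebra is ramified at all primes above $p$.
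\end{remark}

\subsection{Reductions}

For $K'\subset K$ the map $\Sh_{K'}(C)\to\Sh_K(C)$ is continuous, open and surjective. The inverse image of the Hecke orbit of $V$ is the Hecke orbit of the inverse image of $V$. So we are free to shrink $K$.

Choose a symplectic embedding of the datum, and a self-dual lattice $\Lambda$ in the symplectic space. We may assume that $K=K_pK^p$ stabilizes $\Lambda\otimes\widehat{\mathbb{Z}}$ and acts trivially on $\Lambda/N\Lambda$. We then have a finite morphism $\nu\colon\Sh_K\to\cA_C$.

\begin{lemma}\label{lemma:good}
We have $\nu(\Sh_K(C))\subset\cA(\cO)$.
\end{lemma}

\begin{proof}
The cocharacter $\mu$ is nontrivial in each $\Q$-simple factor of $\mathbf{G}^{\rm ad}$. So each of them has an anisotropic factor over $\Qp$. It follows that $\mathbf{G}(\Q)$ has no nontrivial unipotent element.

By Morita's conjecture, proved by Lee \cite{Lee}, an abelian variety over a number field has potentially good reduction everywhere if its Mumford--Tate group has no nontrivial rational unipotent element. This gives the claim for $\overline{\Q}$-points. These are dense in $\Sh_K(C)$, and $\cA(\cO)$ is closed.
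\end{proof}

Let $H$ be the kernel of $\mathbf{G}(\Qp)\to G_1(\Qp)$, and put $\Gamma=H\times\mathbf{G}(\Af^p)$.

\begin{lemma}\label{lemma:radius}
Let $\tilde s$ be a point at infinite level and let $\gamma\in\Gamma$. Put $y=\nu(\pr(\tilde s))$ and $y'=\nu(\pr(\tilde s\gamma))$. If $y\in\cA[\varpi]$, then $y'\in\cA[\varpi]$.
\end{lemma}

\begin{proof}
The pair $(y,y')$ is a continuous function of the image of $\tilde s$ at level $K\cap\gamma K\gamma^{-1}$. Since $\cA[\varpi]$ is open and closed, we may assume by density that this image is a $\overline{\Q}$-point. By Lemma \ref{lemma:good}, both $y$ and $y'$ then lie in $\cA(\cO_L)$ for some finite extension $L$ of $\Qbr$. We enlarge $L$ freely.

The level structure identifies the rational $p$-adic Tate modules of $A_y$ and $A_{y'}$ with $\Lambda\otimes\Qp$. The Galois group acts through a homomorphism $\rho\colon\mathrm{Gal}(\overline{L}/L)\to\mathbf{G}(\Qp)$. The two Tate modules are the lattices $\Lambda\otimes\mathbb{Z}_p$ and $\gamma_p(\Lambda\otimes\mathbb{Z}_p)$.

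The Hodge--Tate cocharacter of $\rho$ is conjugate to $\mu$ up to sign, by \cite{Bl}; see also \cite[\S2.3]{CS}. So the representation obtained from $\rho$ on the Lie algebra of $G_2$ is Hodge--Tate with all weights zero. The residue field of $L$ is algebraically closed, so this representation has finite image by Sen's theorem \cite{Sen}. After enlarging $L$, the image of $\rho$ lies in the kernel of the map to $G_2$, and hence commutes with $H$.

Thus $\gamma_p$ is a Galois equivariant isomorphism between the two Tate modules. By Tate's theorem \cite{Ta}, we have $A_y[p^\infty]\cong A_{y'}[p^\infty]$ over $\cO_L$.

Let $R$ be the image of $\cO_L$ in $\cO/\varpi$. It is an artinian local $k$-algebra. Call an object over $R$ constant if it is obtained by base change from $k$. By assumption $A_y\otimes R$ is constant. So $A_{y'}[p^\infty]\otimes R$ is constant, and by the Serre--Tate theorem \cite[\S1]{Ka} so is $A_{y'}\otimes R$. Its polarization is constant by rigidity of homomorphisms of abelian schemes. Its level structure is constant because the $N$-torsion is \'etale. Hence $y'\in\cA[\varpi]$.
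\end{proof}

\subsection{Proof of Theorem \ref{thm:hecke}}

The image of $K_p$ is open in the compact group $G_1(\Qp)$. So the subgroup $\Gamma K_p$ has finite index in $\mathbf{G}(\Af)$. Write $\mathbf{G}(\Af)=\bigcup_{l=1}^eg_l\Gamma K_p$, and let $V'$ be the union of the Hecke translates of $V$ by $g_1,\dots,g_e$. It is a closed subvariety of the same dimension as $V$.

Let $s$ be a point of the Hecke orbit of $V$. There are a point $\tilde s$ above $s$ and an element $\gamma\in\Gamma$ such that $s'=\pr(\tilde s\gamma)$ lies in $V'$. The abelian varieties $A_{\nu(s)}$ and $A_{\nu(s')}$ are isogenous. If $\nu(s)\in\cA[\varpi]$, then $\nu(s')\in\cA[\varpi]$ by Lemma \ref{lemma:radius}.

Now apply Theorem \ref{thm:isogeny} to $S=\Sh_K$ and the subvariety $\nu(V')$. It shows that the Hecke orbit of $V$ is nowhere dense in the open set $\nu^{-1}(\cA[\varpi])$. By Lemma \ref{lemma:good}, these open sets cover $\Sh_K(C)$ as $\varpi$ varies. \qed

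\begin{remark}\label{rmk:left}
If $G_1$ is isotropic, as it is for $\cA$ itself, Hecke correspondences at $p$ can carry a fixed point out of every $\cA[\varpi]$. Theorem \ref{thm:isogeny} gives a nowhere dense set for each $\varpi$, but our argument does not show that their union is nowhere dense. We make no claim about the conjecture in that case.
\end{remark}

\end{document}
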